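\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\post}{\widetilde{\pi}}
\newcommand{\Rs}{R^\star}

\title{Erasure, Homogeneity, and the Universal Equivalence\\ of Multiclass Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duchi, Khosravi and Ruan proved that two multiclass losses rank all quantizers
in the same order exactly when their generalized entropies agree up to a
positive factor and an affine term. For a fixed prior, they proved the
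corresponding statement about $f$-divergences. We obtain both theorems from one
short argument, which tests the losses only on quantizers that either reveal
the label or erase it. Up to a constant, the Bayes risk of such a quantizer is
a nonnegative homogeneous function of the erased mass, and two such functions
with the same ties are proportional. The necessity proof, which was the
difficult direction, uses no convex analysis and takes no limits.
\end{abstract}

\section{Introduction}

Suppose that we must predict a label $Y \in \{1,\ldots,k\}$ from an observation
$X$, and that the predictor sees only a summary $\q(X)$. There are then two
things to choose: the \emph{quantizer} $\q : \mathcal{X} \to \mathcal{Z}$ and a
discriminant $\gamma : \mathcal{Z} \to \R^k$. Once the discriminant is
optimized, a loss $L$ assigns each quantizer the Bayes risk
\begin{equation}
  \label{eqn:bayes}
  \Rs_L(\q) = \inf_\gamma \E\big[L(\gamma(\q(X)), Y)\big].
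\end{equation}
The loss of interest, such as the zero-one loss, is usually replaced by a convex
surrogate. One would like to know when this replacement leaves the ranking of
quantizers unchanged.

Nguyen, Wainwright and Jordan~\cite{NWJ} call this property \emph{universal
equivalence} and characterize it for $k = 2$ by convex conjugacy. Duchi,
Khosravi and Ruan~\cite[Theorems 1 and 2]{DKR} characterize it for every $k$.
Their necessity proof has three stages. Two matrix constructions, one for each
theorem, reduce the problem to an ``order equivalence'' of convex functions.
Rational affine combinations, a zero-crossing argument and density then give an
affine relation on each simplex. Finally, a covering argument shows that the
relations on different simplices agree.

\subsubsection*{Outline and relation to earlier work}

We prove the same two theorems without any of these stages. Subtract a constant
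from each $L(\cdot,i)$ so that its infimum is zero, which changes no ranking.
Consider a quantizer that outputs either the true label or an erasure symbol,
and let $u_i$ be the probability that the label is $i$ and is erased. A revealed
label costs nothing, so the Bayes risk is
\begin{equation}
  \label{eqn:idea}
  G(u) = \inf_\alpha \sum_{i=1}^k u_i L(\alpha,i).
\end{equation}
This is the generalized entropy itself, evaluated at $u$. Comparing such
quantizers therefore compares single values of the entropy, where general
quantizers compare sums of its values. Since $G(\lambda u) = \lambda G(u)$, the
comparisons determine $G$ up to scale. Section~\ref{sec:setup} gives the
definitions, Section~\ref{sec:results} states the theorems, and
Section~\ref{sec:proof} proves them without appeal to any result of~\cite{DKR}
or~\cite{NWJ}.

The theorems belong to~\cite{DKR}, and the ingredients of our proof are
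classical; the contribution is to show that these ingredients suffice. The
normalized entropy $G$ is the expected value of perfect information~\cite{RS},
which Frankel and Kamenica~\cite{FK} study as a measure of uncertainty. Signals
that either reveal the state or pool it are familiar from erasure channels and
from information economics. Our last step is the textbook argument that a
homothetic preference has, up to scale, only one nonnegative utility that is
homogeneous of degree one.

That step is a relative of the uniqueness theorem for expected
utility~\cite{vNM,HM}, which offers another route to the result because the
Bayes risk is affine in the law of the posterior. On that route one must realize
pairs of posterior laws by quantizers, prove or quote the uniqueness theorem,
and then pass from the risk functionals back to the entropies.
Identity~\eqref{eqn:idea} does the first and last tasks at once and reduces the
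second to one line.

Several authors consider neighboring questions. Feldman~\cite{Feldman}
characterizes the transformations of an uncertainty function that preserve the
partial order in which one experiment must beat another at every prior. This
bears directly on Theorem~\ref{thm:entropy} below.\footnote{Our description
of~\cite{Feldman} rests on its abstract; we have not compared its proofs with
ours.} Zimmermann~\cite{Zimmermann} studies when two impurity functions choose
the same binary splits in two-class decision trees. Whitmeyer~\cite{Whitmeyer}
recovers a decision problem with finitely many undominated actions from finitely
many ordinal and cardinal comparisons of experiments.

\paragraph{Notation}
Write $[k] = \{1,\ldots,k\}$, let $e_1,\ldots,e_k$ be the standard basis of
$\R^k$, and let $\ones$ be their sum. The probability simplex is
$\Delta_k = \{p \in \R^k_+ : \ones^T p = 1\}$. Inequalities between vectors are
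coordinatewise, $\pi \circ s = (\pi_1 s_1,\ldots,\pi_k s_k)$, and
$0 \cdot \infty = 0$. A function $F$ on a cone is \emph{homogeneous} if
$F(\lambda u) = \lambda F(u)$ for all $\lambda \ge 0$.

\section{Entropies, information, and divergences}
\label{sec:setup}

A \emph{loss} is a measurable function
$L : \R^k \times [k] \to \R \cup \{+\infty\}$, which we always take to be
bounded below. Its \emph{generalized entropy}~\cite{DeGroot,GD} is
\begin{equation}
  \label{eqn:entropy}
  H_L(u) = \inf_{\alpha \in \R^k} \sum_{i=1}^k u_i L(\alpha,i).
\end{equation}
We use this formula for all $u \in \R^k_+$, so that $H_L$ is the homogeneous
extension of the usual entropy on $\Delta_k$. As in~\cite{DKR}, entropies are
understood to be real-valued and closed, that is, upper semicontinuous. Both
properties are automatic for real-valued $L$. Appendix~\ref{app:infinite}
explains their role when $L$ takes the value $+\infty$.

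An \emph{experiment} consists of a prior $\pi \in \Delta_k$ and distributions
$P_1,\ldots,P_k$ on a space $\mathcal{X}$: we draw $Y \sim \pi$ and then
$X \sim P_Y$. A \emph{quantizer} is a measurable map $\q$ from $\mathcal{X}$ to
a measurable space $\mathcal{Z}$. Let $\post(z)$ be the posterior distribution
of $Y$ given $\q(X) = z$. The Bayes risk and the \emph{information} of $\q$ are
\begin{equation}
  \label{eqn:info}
  \Rs_L(\q) = \E\big[H_L(\post(\q(X)))\big]
  \quad \mbox{and} \quad
  I_L(\q) = H_L(\pi) - \Rs_L(\q).
\end{equation}
We work with~\eqref{eqn:info} throughout; Appendix~\ref{app:bayes} recalls why
it agrees with~\eqref{eqn:bayes}. If $\mathcal{Z}$ is finite, homogeneity turns
the expectation into
\begin{equation}
  \label{eqn:finite}
  \Rs_L(\q) = \sum_{z \in \mathcal{Z}} H_L(m(z)),
  \quad \mbox{where} \quad
  m_i(z) = \Prob(Y = i,\ \q(X) = z).
\end{equation}

The information can also be written as a multi-distribution
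$f$-divergence~\cite{GW,DKR}. We need only the definition of its generator:
for $t \in \R^{k-1}_+$,
\begin{equation}
  \label{eqn:f}
  \begin{split}
    f_{L,\pi}(t)
    &= \sup_\alpha \Big\{H_L(\pi) - \sum_{i=1}^{k-1} \pi_i t_i L(\alpha,i)
       - \pi_k L(\alpha,k)\Big\} \\
    &= H_L(\pi) - H_L\big(\pi \circ (t,1)\big).
  \end{split}
\end{equation}

\section{Equivalence of loss functions}
\label{sec:results}

Fix two losses $L^{(1)}$ and $L^{(2)}$. We write $H_j$, $\Rs_j$, $I_j$ and
$f_{j,\pi}$ for the objects associated with $L^{(j)}$.

\subsection{The characterization of universal equivalence}

\begin{definition}[\cite{NWJ,DKR}]
  The two losses are \emph{universally equivalent for the prior $\pi$} if, for
  all distributions $P_1,\ldots,P_k$ on a common space and all quantizers
  $\q,\q'$ of that space,
  \[
    I_1(\q) \le I_1(\q') \iff I_2(\q) \le I_2(\q').
  \]
\end{definition}

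By~\eqref{eqn:info}, this says that $\Rs_1$ and $\Rs_2$ order quantizers in the
same way.

\begin{theorem}[{\cite[Theorem 1]{DKR}}]
  \label{thm:entropy}
  The losses $L^{(1)}$ and $L^{(2)}$ are universally equivalent for every prior
  if and only if, for some $a > 0$, $b \in \R^k$ and $c \in \R$,
  \[
    H_1(p) = a H_2(p) + b^T p + c \quad \mbox{for all } p \in \Delta_k.
  \]
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{DKR}}]
  \label{thm:f}
  Fix $\pi \in \Delta_k$. The losses $L^{(1)}$ and $L^{(2)}$ are universally
  equivalent for $\pi$ if and only if, for some $a > 0$, $b \in \R^{k-1}$ and
  $c \in \R$,
  \[
    f_{1,\pi}(t) = a f_{2,\pi}(t) + b^T t + c
    \quad \mbox{for all } t \in \R^{k-1}_+.
  \]
\end{theorem}

The prior may have zero coordinates, the losses need not be convex, and the
infimum in~\eqref{eqn:entropy} need not be attained.

\subsection{An example of inequivalence}

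Erasure quantizers also produce explicit witnesses when equivalence fails.

\begin{example}[Logistic and zero-one losses]
  The zero-one loss has entropy $\ones^T u - \max_i u_i$, and the logistic loss
  has entropy $\sum_i u_i \log(\ones^T u / u_i)$. Both vanish at each $e_i$.
  Take the uniform prior, put $\delta = 1/(7k)$, and compare the quantizers that
  erase the masses
  \[
    u = \delta\,(2,2,0,\ldots,0)
    \quad \mbox{and} \quad
    v = \delta\,(1,7,0,\ldots,0).
  \]
  By~\eqref{eqn:idea}, their zero-one risks are $2\delta$ and $\delta$, while
  their logistic risks are $\delta \log 16$ and
  $\delta \log\big(8 \cdot (8/7)^7\big)$. Since $(8/7)^7 > 2$, the two losses
  rank them in opposite orders.
\end{example}

\section{Proof of Theorems~\ref{thm:entropy} and~\ref{thm:f}}
\label{sec:proof}

Both theorems are forms of a single statement about the cone
\[
  C_\pi = \{u \in \R^k_+ : u_i = 0 \mbox{ whenever } \pi_i = 0\}.
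\]

\begin{proposition}
  \label{prop:main}
  The two losses are universally equivalent for $\pi$ if and only if
  $H_1 - a H_2$ is linear on $C_\pi$ for some $a > 0$.
\end{proposition}

\paragraph{Proof (if direction)}
Suppose that $H_1(u) = a H_2(u) + w^T u$ on $C_\pi$. For any quantizer, the
posterior lies in $C_\pi$ almost surely and has mean $\pi$. Taking expectations
gives $\Rs_1(\q) = a \Rs_2(\q) + w^T \pi$, so the two risks order quantizers in
the same way. \qed

\subsection{Erasure quantizers and the only if direction}
\label{sec:only-if}

Suppose that the losses are universally equivalent for $\pi$, and define
\[
  G_j(u) = H_j(u) - \sum_{i=1}^k u_i H_j(e_i).
\]
The function $G_j$ is homogeneous. It is nonnegative because
$L^{(j)}(\alpha,i) \ge H_j(e_i)$ for all $\alpha$ and $i$. As $H_j - G_j$ is
linear, it suffices to find $a > 0$ with $G_1 = a G_2$ on $C_\pi$.

Let $X = (Y,U)$, where $U$ is uniform on $[0,1]$ and independent of $Y$; thus
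$P_i$ is uniform on $\{i\} \times [0,1]$. For $0 \le u \le \pi$, define the
\emph{erasure quantizer}
\[
  \q_u(i,r) =
  \begin{cases}
    0 & \mbox{if } \pi_i r < u_i, \\
    i & \mbox{otherwise.}
  \end{cases}
\]
In the notation of~\eqref{eqn:finite}, we have $m(0) = u$ and
$m(i) = (\pi_i - u_i) e_i$ for $i \in [k]$. Hence
\begin{equation}
  \label{eqn:erasure}
  \Rs_j(\q_u)
  = H_j(u) + \sum_{i=1}^k (\pi_i - u_i) H_j(e_i)
  = G_j(u) + \sum_{i=1}^k \pi_i H_j(e_i).
\end{equation}
The last sum does not depend on $u$. Equivalent losses have the same ties among
quantizers, so
\begin{equation}
  \label{eqn:ties}
  G_1(u) = G_1(v) \iff G_2(u) = G_2(v)
\end{equation}
whenever $0 \le u,v \le \pi$. Any $u,v \in C_\pi$ satisfy these bounds after
multiplication by a common small positive number. By homogeneity,
\eqref{eqn:ties} therefore holds throughout $C_\pi$.

Taking $v = 0$ shows that $G_1$ and $G_2$ have the same zeros in $C_\pi$. If
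both vanish on all of $C_\pi$, take $a = 1$. Otherwise choose $v \in C_\pi$
with $G_2(v) = 1$, and set $a = G_1(v) > 0$. For every $u \in C_\pi$, the
function $G_2$ takes the same value at $u$ and at $G_2(u)\,v$.
By~\eqref{eqn:ties} so does $G_1$, that is,
\[
  G_1(u) = G_1\big(G_2(u)\,v\big) = a\,G_2(u).
\]
This proves Proposition~\ref{prop:main}. \qed

\subsection{From the cone to entropies and divergences}

It remains to rewrite the linearity condition in the coordinates of each
theorem. For a given $a > 0$, put $D = H_1 - a H_2$, which is homogeneous.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
  If the losses are equivalent for every prior, apply
  Proposition~\ref{prop:main} to the uniform prior. For some $a > 0$ it shows
  that $D$ is linear on $\R^k_+$, and in particular affine on $\Delta_k$.
  Conversely, if $D(p) = b^T p + c$ on $\Delta_k$, then
  $D(u) = (b + c\ones)^T u$ on $\R^k_+$ by homogeneity, and the proposition
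  applies to every prior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:f}]
  By~\eqref{eqn:f},
  \begin{equation}
    \label{eqn:f-diff}
    f_{1,\pi}(t) - a f_{2,\pi}(t) = D(\pi) - D\big(\pi \circ (t,1)\big).
  \end{equation}
  In view of Proposition~\ref{prop:main}, we must check
  that~\eqref{eqn:f-diff} is affine in $t$ exactly when $D$ is linear on
  $C_\pi$. If $D$ is linear on $C_\pi$, then~\eqref{eqn:f-diff} is affine,
  because $\pi \circ (t,1) \in C_\pi$.

  Conversely, suppose that~\eqref{eqn:f-diff} equals $b^T t + c$. For
  $s \in \R^k_+$ with $s_k > 0$, take $t_i = s_i / s_k$ and multiply by $s_k$
  to obtain
  \begin{equation}
    \label{eqn:linear}
    D(\pi \circ s) = (D(\pi) - c)\, s_k - \sum_{i=1}^{k-1} b_i s_i.
  \end{equation}
  To include $s_k = 0$, apply~\eqref{eqn:linear} to $s + \epsilon \ones$ and let
  $\epsilon \downarrow 0$. Here $H_j(u + \epsilon\pi) \to H_j(u)$ for
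  $u = \pi \circ s$, because $H_j$ is upper semicontinuous and
  $H_j(u + \epsilon\pi) \ge H_j(u) + \epsilon H_j(\pi)$
  by~\eqref{eqn:entropy}. Finally, each $u \in C_\pi$ equals $\pi \circ s$,
  where $s_i = u_i/\pi_i$ if $\pi_i > 0$ and $s_i = 0$ otherwise. This $s$ is
  linear in $u$, so~\eqref{eqn:linear} shows that $D$ is linear on $C_\pi$.
\end{proof}

\section{Discussion}

Section~\ref{sec:only-if} uses only a small part of its hypothesis. If two
losses have the same ties among the quantizers $\q_u$, for one experiment
$X = (Y,U)$ whose prior has full support, then they are universally equivalent
for every prior. The continuous variable $U$ is a convenience: to compare $\q_u$
with $\q_v$, one may replace $X$ by $(Y,\q_u(X),\q_v(X))$, which takes at most
$3k$ values. The theorems thus remain true if equivalence is tested only on
finite sample spaces.

The argument does rely on two freedoms in the definition of~\cite{DKR}: a
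quantizer may have $k+1$ outputs, and an output may identify the label with
certainty. A tight communication budget removes the first, and a local privacy
constraint removes the second. It would be useful to know which constrained
families of quantizers still determine the entropy, and whether they admit a
test as direct as~\eqref{eqn:erasure}.

\appendix

\section{Remarks on the definitions}

\subsection{Losses with infinite values}
\label{app:infinite}

The convention that $H_L$ is real-valued says that some $\alpha$ has finite loss
for every label, and it makes $H_L$ bounded on $\Delta_k$. Without it, $H_L$ is
infinite at every prior of full support, where the information~\eqref{eqn:info}
of a constant quantizer is then undefined.

Closedness holds whenever each $\alpha$ has finite loss either for all labels or
for none, since $H_L$ is then an infimum of linear functions. This covers
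real-valued losses and constrained hinge losses. We used closedness only in the
``if'' direction of Theorem~\ref{thm:f}, and that direction is false without it.
Indeed, let $k = 2$, let $L^{(2)} \equiv 1$, and let the vector
$(L^{(1)}(\alpha,1), L^{(1)}(\alpha,2))$ take exactly the values $(1,1)$ and
$(0,\infty)$. For the uniform prior,
$f_{1,\pi}(t) = f_{2,\pi}(t) = (1-t)/2$. Yet revealing the label lowers $\Rs_1$
from $1$ to $1/2$ and leaves $\Rs_2$ unchanged.

\subsection{The two expressions for the Bayes risk}
\label{app:bayes}

Conditioning on $\q(X)$ shows that every discriminant has risk at least
$\E[H_L(\post(\q(X)))]$. For the reverse inequality, group the vectors
$(L(\alpha,i))_{i=1}^k$ according to which coordinates are infinite, and choose
a countable dense subset of each of the finitely many groups. This gives
$\alpha_1,\alpha_2,\ldots$ such that
\[
  H_L(p) = \inf_n \sum_{i=1}^k p_i L(\alpha_n,i)
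  \quad \mbox{for all } p \in \Delta_k.
\]
In particular, $H_L$ is Borel, whether or not it is closed. Given
$\epsilon > 0$, let $\gamma(z) = \alpha_n$ for the least $n$ such that
$\sum_i \post_i(z) L(\alpha_n,i) \le H_L(\post(z)) + \epsilon$. Then $\gamma$ is
measurable and has risk at most $\E[H_L(\post(\q(X)))] + \epsilon$. Hence
\eqref{eqn:bayes} and~\eqref{eqn:info} agree.

\end{document}
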